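\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{An elementary proof of the sharp logarithmic regularity\\ for the continuity equation with Sobolev drift}
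\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru\`e and Nguyen showed that incompressible $W^{1,p}$ vector fields, $p>1$, propagate logarithmic regularity of order $p$ and of no higher order. We give a short proof of both facts. The counterexample is an explicit composition of shears. It uses no mixing theorem, and it has a bounded drift and a smooth initial datum.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

Consider the Cauchy problem
\begin{equation}\label{CE}\tag{CE}
\begin{dcases}
\partial_t u+\Div(bu)=0,\\
u_0=\bar u,
\end{dcases}
\qquad\text{in }[0,T]\times\R^d,
\end{equation}
where the drift $b\in L^1([0,T];W^{1,p}(\R^d;\R^d))$ is bounded and divergence-free, and $\bar u$ is bounded. By a solution we mean a bounded distributional solution that is weakly-$*$ continuous in time. DiPerna and Lions \cite{DL} proved that there is exactly one, for every $p\ge1$. If $b$ is Lipschitz in space, uniformly in time, then
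\begin{equation}\label{ODE}\tag{ODE}
\partial_tX_t(x)=b_t(X_t(x)),\qquad X_0(x)=x,
\end{equation}
defines measure preserving homeomorphisms $X_t$, and the solution is $u_t=\bar u\circ X_t^{-1}$.

A Sobolev drift can destroy all fractional Sobolev regularity of a smooth datum instantly, as shown by Alberti, Crippa and Mazzucato \cite{ACMloss}. On the other hand, the estimates of Crippa and De Lellis \cite{CDL} and of L\'eger \cite{Leger} show that regularity on a logarithmic scale survives. Bru\`e and Nguyen \cite[Theorem 1.1]{BN} found the exact threshold in terms of the \textit{log-Sobolev functionals}
\begin{equation*}
\E_q(f):=\int_{B_{1/3}}\int_{\R^d}\frac{|f(x+h)-f(x)|^2}{|h|^d}\log(1/|h|)^{q-1}\di x\di h .
\end{equation*}
We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] Let $b\in L^1([0,T];W^{1,p}(\R^d;\R^d))$ be bounded and divergence-free, and let $\bar u\in BV(\R^d)$ with $\norm{\bar u}_{L^\infty}\le1$. Then, for all $t\in[0,T]$, the solution of \eqref{CE} obeys
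\begin{equation}\label{eq:main}
\E_p(u_t)\lesssim_{p,d}\left(\int_0^t\norm{\nabla b_s}_{L^p}\di s\right)^p+\norm{\bar u}_{BV}.
\end{equation}
\item[(ii)] If $d\ge2$, there are a bounded divergence-free $b\in L^\infty([0,\infty);W^{1,p}(\R^d;\R^d))$ and a datum $\bar u\in C_c^\infty(\R^d)$ for which $\E_q(u_t)=\infty$ for all $t>0$ and all $q>p$.
\end{itemize}
\end{theorem}

The exponent $\gamma$ of \cite{BN} is our $1-q$. The statement differs from the one in \cite{BN} in two respects. First, (ii) is stronger: there the datum is only in $L^\infty\cap W^{1,d}$, and the drift need not be bounded. Second, the last term of \eqref{eq:main} is written there as $\norm{\bar u}_{BV}^p+\norm{\bar u}_{L^1}$. That version follows from \eqref{eq:main} when $\norm{\bar u}_{BV}\ge1$. In Remark \ref{rem:form} we prove it for all data when $(d-1)p<d$, and we show that for every other $p$ it fails for small data, even with $b=0$.

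Several Eulerian approaches to estimates like (i) have appeared since \cite{BN}. Meyer and Seis \cite{MS} use Littlewood--Paley theory and reach the orders $q<p$. Huysmans and Said \cite{HS} quantify the DiPerna--Lions commutator by harmonic analysis. Bru\`e, Colombo, De Philippis and Johansson \cite{BCDJ} give a short proof for the order $q=1$, based on the heat flow and on square functions. As for (ii), the proof in \cite{BN} combines the smooth exponential mixer of \cite{ACMmix,ACMloss} with a logarithmic interpolation inequality and an almost orthogonality lemma. Franchi and Johansson \cite[Theorem 1.2]{FJ} recently extended the counterexample to Osgood--Sobolev fields, with a bounded drift and a $W^{1,d}$ datum, starting from the same mixer.

Apart from basic real analysis, our proof relies only on the uniqueness theorem recalled above and on the Hardy--Littlewood maximal theorem.

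For (i) we start, as in \cite{BN}, from the Crippa--De Lellis estimate on the flow, whose short proof we include. In \cite{BN} it is converted into a Lusin--Lipschitz estimate for $u_t$, and then into a bound on $\E_p(u_t)$ through the level sets of the increments. We replace these steps by one observation: outside a small set, particles at distance $|h|$ at time $t$ started at distance at most $|h|^{1/2}$, and a logarithm does not distinguish these two scales.

The main simplification is in (ii), where the mixer, the interpolation inequality and the orthogonality lemma all disappear. To make $\E_q(u_t)$ large it is enough that $u_t$ be far from constant on many tiny cubes. Its averages on those cubes are irrelevant, so no mixing is needed. A composition of sawtooth shears produces this oscillation, as one reads off a three-term recursion for the slopes.

The ingredients of the construction have earlier sources. Alternating sawtooth shears of increasing frequency were used for anomalous dissipation in \cite{DEIJ,EL}, and shears were used for the loss of $H^1$ regularity in \cite{CEIM}. The growth of the slopes is the invariant cone property of such maps, see \cite{ELM}. Discarding the orbits that come exponentially close to a singularity is the usual way to build local unstable manifolds, see \cite{KS}. The final gluing of rescaled blocks follows \cite{ACMloss,BN}.

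Section \ref{sec:reg} proves (i) and Section \ref{sec:counter} proves (ii). They can be read independently.

\paragraph{Notation.}
We write $\leb^d$ for the Lebesgue measure, $e_1,\dots,e_d$ for the standard basis, $B_r(x)$ for open balls, and $B_r=B_r(0)$. We set $\norm{f}_{BV}=\norm{f}_{L^1}+|Df|(\R^d)$ and
\begin{equation*}
Mf(x):=\sup_{r>0}\fint_{B_r(x)}|f(z)|\di z,\qquad
\Omega_rf(x):=\fint_{B_r}|f(x+z)-f(x)|\di z .
\end{equation*}
Subscripts on $\lesssim$ and $\gtrsim$ list the parameters on which the implicit constant depends. The maximal theorem \cite[Chapter I]{Stein} states that $\norm{Mf}_{L^p}\lesssim_{p,d}\norm{f}_{L^p}$ for $p>1$.

\section{Regularity estimate}\label{sec:reg}

The argument gives (i) for a general bounded datum in $L^2$.

\begin{theorem}\label{thm:reg}
Let $p$ and $b$ be as in Theorem \ref{thm:main}(i), and let $\bar u\in L^2(\R^d)$ with $\norm{\bar u}_{L^\infty}\le1$. Then
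\begin{equation}\label{eq:reg}
\E_p(u_t)\lesssim_{p,d}\left(\int_0^t\norm{\nabla b_s}_{L^p}\di s\right)^p+I(\bar u),
\qquad
I(\bar u):=\int_1^\infty\norm{\Omega_{e^{-\lambda/2}}\bar u}_{L^2}^2\lambda^{p-1}\di\lambda .
\end{equation}
\end{theorem}

If moreover $\bar u\in BV$ and $V:=|D\bar u|(\R^d)$, then $\norm{\bar u(\cdot+z)-\bar u}_{L^1}\le|z|V$. Hence
\begin{equation}\label{eq:BV}
\norm{\Omega_r\bar u}_{L^2}^2\le2\norm{\Omega_r\bar u}_{L^1}\le2rV ,
\end{equation}
so $I(\bar u)\lesssim_pV$ and Theorem \ref{thm:main}(i) follows. The next two remarks are not used in the proofs.

\begin{remark}\label{rem:form}
Estimate \eqref{eq:main} holds for all data with $\norm{\bar u}_{BV}^p+\norm{\bar u}_{L^1}$ as its last term if and only if $(d-1)p<d$.

Suppose $(d-1)p<d$ and put $m:=\norm{\bar u}_{L^2}^2$. Combining \eqref{eq:BV} with $\norm{\Omega_r\bar u}_{L^2}^2\le4m$ gives $I(\bar u)\lesssim_{p,\theta}V^\theta m^{1-\theta}$ for every $\theta\in(0,1]$. If $d\ge2$, let $d'=d/(d-1)$. The Sobolev inequality gives $m\le\int|\bar u|^{d'}\lesssim_dV^{d'}$, and we choose $\theta$ with $\theta+(1-\theta)d'=p$. If $d=1$, then $m\le V\norm{\bar u}_{L^1}$, and we take $\theta=1/p$ and use Young's inequality.

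Suppose $(d-1)p\ge d$, and take $b=0$ and $\bar u=\mathbf 1_{B_\eps}$ with $\eps$ small. For $|h|>2\eps$ we have $\norm{\bar u(\cdot+h)-\bar u}_{L^2}^2=2\leb^d(B_\eps)$. Thus $\E_p(u_t)\gtrsim_{p,d}\eps^d\log(1/\eps)^p$, whereas $\norm{\bar u}_{BV}^p+\norm{\bar u}_{L^1}\lesssim_{p,d}\eps^d$.
\end{remark}

\begin{remark}
Theorem \ref{thm:reg} also covers data with $\E_p(\bar u)<\infty$, the class proposed in \cite[Remark 2.5]{BN}; see \cite{BNlog,BNdiff,MS} for earlier work with such data. Indeed, $\omega(z):=\norm{\bar u(\cdot+z)-\bar u}_{L^2}^2$ satisfies $\omega(2z)\le4\omega(z)$, so $\norm{\Omega_r\bar u}_{L^2}^2\le4\fint_{B_{r/2}}\omega$. By Fubini's theorem,
\begin{equation*}
I(\bar u)\lesssim_d\int_{B_{1/3}}\omega(z)\int_0^{2\log(1/|z|)}e^{d\lambda/2}\lambda^{p-1}\di\lambda\di z\lesssim_{p,d}\E_p(\bar u).
\end{equation*}
\end{remark}

The proof of Theorem \ref{thm:reg} uses one classical inequality twice, once for the drift and once for the datum. For any locally integrable Borel map $f$,
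\begin{equation}\label{eq:two}
|f(x)-f(y)|\le2^d\bigl(\Omega_rf(x)+\Omega_rf(y)\bigr)\qquad\text{whenever }|x-y|\le r.
\end{equation}
To see it, average $|f(x)-f(y)|\le|f(x)-f(z)|+|f(z)-f(y)|$ over $z\in B_{r/2}(\frac{x+y}2)$, a ball contained in both $B_r(x)$ and $B_r(y)$.

\subsection{Estimate on the flow}

The following estimate and its proof are due to Crippa and De Lellis \cite{CDL}, after \cite{ALM}. We need it only for regular drifts.

\begin{proposition}\label{prop:flow}
Let $b$ be as in Theorem \ref{thm:reg}, and in addition $C^1$ in space with $\nabla b$ bounded. Fix $t$ and let $Y:=X_t^{-1}$. There is $g\ge0$ with $\norm{g}_{L^p}\lesssim_{p,d}\int_0^t\norm{\nabla b_s}_{L^p}\di s$ and
\begin{equation}\label{eq:flow}
|Y(x)-Y(y)|\le|x-y|\,e^{g(x)+g(y)}\qquad\text{for all }x,y\in\R^d.
\end{equation}
\end{proposition}

\begin{proof}
Integration along rays gives $\Omega_rb_s(x)\le r\int_0^1\fint_{B_{\tau r}(x)}|\nabla b_s|\di z\di\tau\le rM|\nabla b_s|(x)$. So, by \eqref{eq:two},
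\begin{equation*}
|b_s(x)-b_s(y)|\le2^d|x-y|\bigl(M|\nabla b_s|(x)+M|\nabla b_s|(y)\bigr).
\end{equation*}
This bounds the absolute value of $\frac{\di}{\di s}\log|X_s(Y(x))-X_s(Y(y))|$. Integrating over $[0,t]$ yields \eqref{eq:flow} with
\begin{equation*}
g(x):=2^d\int_0^tM|\nabla b_s|(X_s(Y(x)))\di s .
\end{equation*}
The maps $X_s\circ Y$ preserve $\leb^d$, so Minkowski's inequality and the maximal theorem bound $\norm{g}_{L^p}$ as claimed.
\end{proof}

\subsection{The key lemma and proof of Theorem \ref{thm:reg}}

\begin{lemma}\label{lem:key}
Let $Y$ preserve $\leb^d$ and satisfy \eqref{eq:flow}, and let $f$ be Borel with $|f|\le1$. If $|h|=e^{-\lambda}$ with $\lambda>0$, then
\begin{equation*}
\int_{\R^d}|f(Y(x+h))-f(Y(x))|^2\di x\le8\leb^d(\{4g>\lambda\})+4^{d+1}\norm{\Omega_{e^{-\lambda/2}}f}_{L^2}^2 .
\end{equation*}
\end{lemma}

\begin{proof}
The points $x$ where $g(x)$ or $g(x+h)$ exceeds $\lambda/4$ contribute at most the first term. At all other points $|Y(x+h)-Y(x)|\le r:=e^{-\lambda/2}$, so by \eqref{eq:two} the integrand is at most
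\begin{equation*}
2\cdot4^d\bigl((\Omega_rf)(Y(x+h))^2+(\Omega_rf)(Y(x))^2\bigr).
\end{equation*}
Since $Y$ preserves $\leb^d$, the integral of this function is the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Suppose first that $b$ is as in Proposition \ref{prop:flow}, so that $u_t=\bar u\circ Y$. Lemma \ref{lem:key} and polar coordinates with $|h|=e^{-\lambda}$ give
\begin{equation*}
\E_p(u_t)\lesssim_d\int_0^\infty\leb^d(\{4g>\lambda\})\lambda^{p-1}\di\lambda+I(\bar u)=\frac{4^p}{p}\norm{g}_{L^p}^p+I(\bar u),
\end{equation*}
which proves \eqref{eq:reg}.

In general, mollify $b$ in space, which does not increase $\norm{b}_{L^\infty}$ or $\norm{\nabla b_s}_{L^p}$. The corresponding solutions $u^\eps_t$ satisfy \eqref{eq:reg} and are bounded in $L^2\cap L^\infty$. For each test function $\varphi$, the maps $t\mapsto\int\varphi u^\eps_t$ are equi-Lipschitz. By Arzel\`a--Ascoli, a subsequence converges weakly in $L^2$ for every $t$. The limit solves \eqref{CE}, so it is $u$. Finally, $\E_p$ is lower semicontinuous under weak $L^2$ convergence, by Fatou's lemma in the variable $h$.
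\end{proof}

\section{Counterexample}\label{sec:counter}

From now on $d\ge2$ and $1\le p<\infty$, and implicit constants may depend on $p$ and $d$. The next statement contains Theorem \ref{thm:main}(ii).

\begin{theorem}\label{thm:counter}
There is a bounded divergence-free $b\in L^\infty([0,\infty);W^{1,p}(\R^d;\R^d))$, supported in $B_1$ at all times, with the following property. If $\bar u\in C_c^\infty(B_1)$ equals $x_1$ on $B_{3/4}$, then the solution of \eqref{CE} has $\E_q(u_t)=\infty$ for all $t>0$ and $q>p$.
\end{theorem}

We measure the oscillation of $f$ on a cube $Q$ by
\begin{equation*}
\Var(f,Q):=\inf_{a\in\R}\int_Q|f-a|^2\di x .
\end{equation*}
The drift is assembled from the following blocks. In time about $\log n$, a block creates oscillations at scale $2^{-n}$ on a set of measure about $n^{-p}$.

\begin{proposition}\label{prop:block}
Let $R:=12+\sqrt d$. For every even $n\ge2$ there is a divergence-free field $v$, piecewise constant in time, Lipschitz in space and supported in $B_R$, such that:
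\begin{itemize}
\item[(i)] $\norm{v_t}_{L^\infty}+\norm{\nabla v_t}_{L^p}\lesssim1$ for all $t\ge0$, and $v_t=0$ for $t\ge1+\log n$;
\item[(ii)] if $\rho_t$ is the function $x_1$ transported by the flow of $v$, there is a family $\cQ$ of disjoint open cubes of side $2^{-n}$ in $B_R$ with
\begin{equation*}
\sum_{Q\in\cQ}\Var(\rho_t,Q)\gtrsim n^{-p}\qquad\text{for }t\ge1+\log n .
\end{equation*}
\end{itemize}
\end{proposition}

\subsection{Sawtooth shears and proof of Proposition \ref{prop:block}}

Let $\Lambda_k:=2^{-k}\Z$, and for $k\ge1$ let $f_k(s):=5\dist(s,\Lambda_{k-1})$. This function is $1$-periodic, takes values in $[0,5\cdot2^{-k}]$, and is affine with slope $\pm5$ between consecutive points of $\Lambda_k$. Define the shears
\begin{equation*}
S_k(x):=\begin{dcases}
x+f_k(x_2)e_1&\text{for $k$ odd},\\
x+f_k(x_1)e_2&\text{for $k$ even}.
\end{dcases}
\end{equation*}
Fix an even $n\ge 2$ and define functions $z_{n+1},\dots,z_0$ on $\R^d$ by
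\begin{equation}\label{eq:rec}
z_{n+1}=x_2,\qquad z_n=x_1,\qquad z_{k-1}=z_{k+1}+f_k(z_k)\quad(1\le k\le n).
\end{equation}
The first two coordinates of $S_{k+1}\circ\dots\circ S_n$ are $z_k$ and $z_{k+1}$, with the even index first. In particular, $z_0$ is the first coordinate of $S_1\circ\dots\circ S_n$.

\begin{lemma}\label{lem:osc}
There is a $\Z^d$-periodic open set $G$ with $\leb^d(G\cap[0,1]^d)\ge1/2$ such that
\begin{equation*}
\Var(z_0,Q)\ge\frac1{192}\leb^d(G\cap Q)\qquad\text{for every dyadic cube $Q$ of side $2^{-n}$.}
\end{equation*}
\end{lemma}

\begin{proof}
Set
\begin{equation*}
G:=\{x:\ \dist(z_k(x),\Lambda_k)>4^{-k-1}\text{ for }k=1,\dots,n\}.
\end{equation*}
The shears induce measure preserving maps of $\R^d/\Z^d$, so each $z_k$ is uniformly distributed modulo $1$ on the unit cube. Hence $G$ is periodic, and its $k$-th condition fails on a fraction $2^k\cdot2\cdot4^{-k-1}=2^{-k-1}$ of the unit cube. These fractions add up to less than $1/2$.

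Take a segment parallel to $e_1$ that joins two opposite faces of $Q$. Remove from it the points where $z_k\in\Lambda_k$ for some $1\le k\le n$. This removes both endpoints, where $z_n\in\Lambda_n$, and no point of $G$. What remains is a disjoint union of open intervals $J$.

On such an interval, each of $z_1,\dots,z_n$ stays between two consecutive points of its grid $\Lambda_k$. By \eqref{eq:rec}, all the $z_k$ are then affine on $J$, and their slopes satisfy
\begin{equation*}
s_{n+1}=0,\qquad s_n=1,\qquad s_{k-1}=s_{k+1}\pm5s_k .
\end{equation*}
Downward induction gives $|s_{k-1}|\ge4|s_k|$, and so $|s_0|\ge4^k|s_k|$.

Suppose that $J$ meets $G$, and let $|J|$ be its length. At an endpoint of $J$ we have $z_k\in\Lambda_k$ for some $1\le k\le n$, so the definition of $G$ forces $|s_k||J|>4^{-k-1}$. Therefore $|s_0||J|>1/4$, and for every $a\in\R$
\begin{equation*}
\int_J|z_0-a|^2\di x_1\ge\frac{s_0^2|J|^3}{12}\ge\frac{|J|}{192}.
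\end{equation*}
Sum over the intervals that meet $G$, and integrate in $x_2,\dots,x_d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $r:=n^{-p/d}$. Averaging over $c\in[0,1]^d$, we find $c$ with $\leb^d(G\cap B_r(c))\ge\frac12\leb^d(B_r)$. Let $\cQ$ consist of the open dyadic cubes of side $2^{-n}$ that meet $B_r(c)$. By Lemma \ref{lem:osc},
\begin{equation}\label{eq:sum}
\sum_{Q\in\cQ}\Var(z_0,Q)\gtrsim r^d=n^{-p}.
\end{equation}

We cut off the $k$-th shear at distance $r_k:=k^{-p/d}+(10+\sqrt d)2^{-k}$ from $c$. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For $k$ odd put
\begin{equation*}
\psi_k(x):=\chi\Bigl(\frac{x-c}{r_k}\Bigr)\int_{c_2}^{x_2}f_k(s)\di s,
\qquad
w_k:=(\partial_2\psi_k)e_1-(\partial_1\psi_k)e_2,
\end{equation*}
and for $k$ even exchange the indices $1$ and $2$. The field $w_k$ is divergence-free, is supported in $B_{2r_k}(c)\subset B_R(c)$, and equals $S_k(x)-x$ on $B_{r_k}(c)$. On $B_{2r_k}(c)$ the primitive of $f_k$ is at most $10r_k2^{-k}$ in absolute value. The product rule then gives $|w_k|\lesssim2^{-k}$ and $|\nabla w_k|\lesssim1+2^{-k}/r_k\lesssim1$, whence
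\begin{equation*}
\norm{w_k}_{L^\infty}+\norm{\nabla w_k}_{L^p}\lesssim2^{-k}+r_k^{d/p}\lesssim\frac1k .
\end{equation*}
For $k=1,\dots,n$ in turn, let $v$ equal $-kw_k$ during a time interval of length $1/k$, and let $v=0$ afterwards. Since $\sum_{k\le n}1/k\le1+\log n$, property (i) holds.

Let $x\in Q\in\cQ$, so that $|x-c|<n^{-p/d}+\sqrt d\,2^{-n}$. Consider the polygonal path with vertices
\begin{equation*}
x,\quad S_n(x),\quad S_{n-1}\circ S_n(x),\quad\dots,\quad S_1\circ\dots\circ S_n(x).
\end{equation*}
The side produced by $S_k$ stays within $\sum_{j\ge k}5\cdot2^{-j}=10\cdot2^{-k}$ of $x$, hence inside $B_{r_k}(c)$. So $w_k$ is constant along this side, and its flow traverses the side in unit time. The path is therefore the backward trajectory of $v$ from $x$, and $\rho_t(x)=z_0(x)$ for $t\ge1+\log n$.

Finally we translate $c$ to the origin, which translates $\rho_t$ and adds a constant to it. Then (ii) is \eqref{eq:sum}.
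\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Oscillation on small cubes bounds $\E_q$ from below, whatever the function does elsewhere.

\begin{lemma}\label{lem:lower}
Let $q\ge1$, and let $\cQ$ be a family of disjoint cubes of diameter at most $\delta\le1/10$. For every bounded measurable $f$,
\begin{equation*}
\E_q(f)\gtrsim_q\log(1/\delta)^q\sum_{Q\in\cQ}\Var(f,Q).
\end{equation*}
\end{lemma}

\begin{proof}
The kernel $K(s):=s^{-d}\log(1/s)^{q-1}$ decreases on $(0,1)$. Pick a point $x_Q$ in each $Q$. If $x\in Q$ and $\delta<|y-x_Q|<1/6$, then $|x-y|\le2|y-x_Q|<1/3$. Hence
\begin{equation*}
\E_q(f)\ge\sum_{Q\in\cQ}\int_{\delta<|y-x_Q|<1/6}K(2|y-x_Q|)\int_Q|f(x)-f(y)|^2\di x\di y .
\end{equation*}
The inner integral is at least $\Var(f,Q)$. The integral of the kernel is a constant multiple of $\log(1/(2\delta))^q-(\log3)^q\gtrsim_q\log(1/\delta)^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
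For $m\ge1$ let $v^m$ and $\rho^m$ be given by Proposition \ref{prop:block} with $n=n_m:=2^{m^2}$. Put $a_m:=2^{-m}e_1$ and $\mu_m:=2^{-m-2}/R$. The balls $U_m:=B_{R\mu_m}(a_m)$ are disjoint and lie in $B_{3/4}$. Define
\begin{equation*}
b:=\sum_{m\ge1}b^m,\qquad b^m(t,x):=m^3\mu_m\,v^m\Bigl(m^3t,\frac{x-a_m}{\mu_m}\Bigr).
\end{equation*}
Each $b^m_t$ is divergence-free and supported in $U_m$, and
\begin{equation*}
\norm{b^m_t}_{L^\infty}+\norm{\nabla b^m_t}_{L^p}\lesssim m^3\bigl(\mu_m+\mu_m^{d/p}\bigr).
\end{equation*}
The right-hand side is summable, so $b$ has the required regularity and support.

The solution of \eqref{CE} is given by
\begin{equation*}
u_t(x)=2^{-m}+\mu_m\,\rho^m\Bigl(m^3t,\frac{x-a_m}{\mu_m}\Bigr)\qquad\text{for }x\in U_m,
\end{equation*}
and by $u_t=\bar u$ outside these balls. Indeed, the same formula on $U_1,\dots,U_N$, with $\bar u$ elsewhere, gives the solution for the Lipschitz drift $b^1+\dots+b^N$. These solutions are bounded by $\norm{\bar u}_{L^\infty}$, so we can let $N\to\infty$ by dominated convergence.

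Fix $t>0$ and $q>p$. For all large $m$ we have $m^3t\ge1+\log n_m$. After rescaling, Proposition \ref{prop:block}(ii) then provides disjoint cubes in $U_m$, of diameter at most $2^{-n_m}$, with $\sum_Q\Var(u_t,Q)\gtrsim\mu_m^{d+2}n_m^{-p}$. By Lemma \ref{lem:lower},
\begin{equation*}
\E_q(u_t)\gtrsim_q\mu_m^{d+2}\,n_m^{q-p}\gtrsim2^{(q-p)m^2-(d+2)m}.
\end{equation*}
Letting $m\to\infty$ gives $\E_q(u_t)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMmix} G. Alberti, G. Crippa, A. L. Mazzucato: \textit{Exponential self-similar mixing by incompressible flows}, J. Amer. Math. Soc. 32 (2019), 445--490.

\bibitem{ACMloss} G. Alberti, G. Crippa, A. L. Mazzucato: \textit{Loss of regularity for the continuity equation with non-Lipschitz velocity field}, Ann. PDE 5 (2019); arXiv:1802.02081.

\bibitem{ALM} L. Ambrosio, M. Lecumberry, S. Maniglia: \textit{Lipschitz regularity and approximate differentiability of the DiPerna--Lions flow}, Rend. Sem. Mat. Univ. Padova 114 (2005), 29--50.

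\bibitem{BCDJ} E. Bru\`e, M. Colombo, G. De Philippis, C. J. P. Johansson: \textit{Regularity estimates in transport equations via heat flow and quantitative differentiation}, arXiv:2607.13751.

\bibitem{BN} E. Bru\`e, Q.-H. Nguyen: \textit{Sharp regularity estimates for solutions of the continuity equation drifted by Sobolev vector fields}, Anal. PDE 14 (2021), 2539--2559. Statements and numbering are quoted from arXiv:1806.03466.

\bibitem{BNlog} E. Bru\`e, Q.-H. Nguyen: \textit{On the Sobolev space of functions with derivative of logarithmic order}, arXiv:1807.03262.

\bibitem{BNdiff} E. Bru\`e, Q.-H. Nguyen: \textit{Advection diffusion equations with Sobolev velocity field}, arXiv:2003.08198.

\bibitem{CDL} G. Crippa, C. De Lellis: \textit{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{CEIM} G. Crippa, T. Elgindi, G. Iyer, A. L. Mazzucato: \textit{Growth of Sobolev norms and loss of regularity in transport equations}, arXiv:2109.14975.

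\bibitem{DL} R. J. DiPerna, P.-L. Lions: \textit{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{DEIJ} T. D. Drivas, T. M. Elgindi, G. Iyer, I.-J. Jeong: \textit{Anomalous dissipation in passive scalar transport}, Arch. Ration. Mech. Anal. 243 (2022), 1151--1180.

\bibitem{EL} T. M. Elgindi, K. Liss: \textit{Norm growth, non-uniqueness, and anomalous dissipation in passive scalars}, arXiv:2309.08576.

\bibitem{ELM} T. M. Elgindi, K. Liss, J. C. Mattingly: \textit{Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\mathbb T^2$}, Duke Math. J. 174 (2025), 1209--1260.

\bibitem{FJ} L. Franchi, C. J. P. Johansson: \textit{Unbounded DiPerna--Lions commutators for Osgood--Sobolev vector fields}, arXiv:2611.34906.

\bibitem{HS} L. Huysmans, A. R. Said: \textit{A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields}, preprint.

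\bibitem{KS} A. Katok, J.-M. Strelcyn: \textit{Invariant manifolds, entropy and billiards; smooth maps with singularities}, Lecture Notes in Math. 1222, Springer, 1986.

\bibitem{Leger} F. L\'eger: \textit{A new approach to bounds on mixing}, Math. Models Methods Appl. Sci. 28 (2018), 829--849.

\bibitem{MS} D. Meyer, C. Seis: \textit{Propagation of regularity for transport equations. A Littlewood--Paley approach}, arXiv:2203.10860.

\bibitem{Stein} E. M. Stein: \textit{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
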